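# Short proofs of the Long–Wagner theorems on cube-free subsets of $\mathbb Z_{2^n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long and Wagner determined the maximum size of a $d$-cube-free subset of $\mathbb Z_{2^n}$ when $d$ is a power of two. For every $d$, they also determined the largest $d$-cube-free union of layers. The second result rests on a lemma about disjoint zero sums, for which they asked for a shorter proof. We prove the first theorem with a single random dilation. We prove the lemma by counting partial sums, without their compressions or case analysis, and deduce the second theorem from a one-line recursion. Finally, a short rank computation proves their theorem on Schur triples and extends it to sets of every size, answering a question of Samotij and Sudakov. All proofs are self-contained.

## 1. Results and previous work

Write $N=2^n$. The (projective) *$d$-cube* generated by $a_1,\dots,a_d\in\mathbb Z_N$, which need not be distinct, is
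$$\Big\{\sum_{i\in I}a_i:\ \varnothing\ne I\subseteq\{1,\dots,d\}\Big\}.$$
A set is *$d$-cube-free* if it contains no $d$-cube. Such a set omits $0$, because $\{0\}$ is a $d$-cube. The *layers* of $\mathbb Z_N$ are
$$L_i=\{x: x\equiv 2^{i-1}\pmod{2^i}\}\quad(1\le i\le n),\qquad L_{n+1}=\{0\}.$$

The main theorem of Long and Wagner [7] is an analogue of Erdős's theorem on families without long chains. We state it together with its case of equality. Theorem numbers from [7] refer to the arXiv version.

**Theorem A** ([7, Theorem 1.6]). *Let $d=2^\ell$ with $1\le\ell\le n$. The largest $d$-cube-free subset of $\mathbb Z_N$ has size $(1-1/d)N$. The only extremal set is $L_1\cup\dots\cup L_\ell=\mathbb Z_N\setminus d\mathbb Z_N$.*

Most of [7] is devoted to the counterpart for general $d$. For $0\le k<n$ and $A'\subseteq\mathbb Z_{2^{n-k-1}}$, put
$$[k;A']=L_1\cup\dots\cup L_k\cup 2^{k+1}A'\ \subseteq\ \mathbb Z_{2^n}.$$
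Here multiplication by $2^{k+1}$ embeds $\mathbb Z_{2^{n-k-1}}$ as a subgroup of $\mathbb Z_{2^n}$. For $d\ge1$ and $n\ge0$, let $\ell=\lfloor\log_2d\rfloor$ and define
$$C_{d,n}=\begin{cases}\mathbb Z_{2^n}\setminus\{0\}&\text{if }\ell\ge n,\\[2pt] [\ell;\,C_{d-2^\ell+1,\;n-\ell-1}]&\text{if }\ell<n.\end{cases}$$
For $n\ge d$, this is the set $\mathcal C_d$ of [7]. For example, $\mathcal C_1=\varnothing$, $\mathcal C_2=L_1$ and $\mathcal C_3=L_1\cup L_3$.

**Theorem B** ([7, Theorem 1.10], stated there for $n\ge d$). *For all $d\ge1$ and $n\ge0$, the set $C_{d,n}$ is the unique largest $d$-cube-free union of layers in $\mathbb Z_{2^n}$.*

The difficulty in Theorem B lies in the following statement. Subsequences are called disjoint if they use disjoint sets of positions, and a *subsum* is the sum of a subsequence.

**Key Lemma** ([7, Lemma 1.11]). *Let $m=2^k$ with $k\ge0$. If a sequence of $t$ elements of $\mathbb Z_{2m}$ has no subsum equal to $m$, then it has at least $t-m+1$ disjoint non-empty zero-sum subsequences.*

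The last result concerns the number of Schur triples,
$$\mathrm{ST}(A)=|\{(x,y,z)\in A^3:x+y=z\}|.$$
A set is *centred* if, for some $i$, it contains $L_j$ for all $j<i$ and is disjoint from $L_j$ for all $j>i$.

**Theorem C.** *Let $n\ge1$ and $A\subsetneq\mathbb Z_N$. Put $b=N-|A|$, and let $q$ be a power of two with $b\le q\le\min(2b,N)$. Then*
$$\mathrm{ST}(A)\ge(N-q)(N+q-3b),$$
*with equality if $A$ is centred. Hence centred sets minimise the number of Schur triples among sets of any given size.*

### Previous proofs and what is new

**Theorem A.** The proof in [7] first bounds the density of sets containing no $\{x,2x,\dots,(d-1)x\}$. It splits the layers into blocks of $\ell$, double counts a family of progressions in each block, and treats the last block separately. It then finds a cube with generators $x,\dots,x,y$. Meng's extension to prime powers [8] follows the same scheme.

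We keep this shape of cube and the idea of averaging. The simplification is that one average over odd dilations suffices. The intermediate density bound, the decomposition into blocks and the exceptional block all disappear. Uniqueness, which is not stated in [7], comes from the same argument.

**The Key Lemma and Theorem B.** The only previous proof I know is the one in [7]. It uses three types of compression, five auxiliary lemmas, a double induction and a long case analysis. Its authors write that "it would be very interesting to have a shorter proof". Section 3 gives one, and this is the largest simplification in the paper. The new step is to take the sumset of the sets of partial sums of minimal zero-sum blocks. Section 4 then obtains both halves of Theorem B from one identity.

**Theorem C.** Samotij and Sudakov [9] solved the corresponding problem in $\mathbb Z_p$ and in $\mathbb Z_2^n$; see [4] for a recent generalisation of the latter. They asked about $\mathbb Z_{2^n}$. Long and Wagner recorded the question as [7, Conjecture 1.7] and proved the case $|A|=N/2+1$ [7, Theorem 1.8]. To my knowledge the general case is new. Its proof, in Section 5, is independent of the other sections.

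We do not address the conjecture of [7] that $\mathcal C_d$ is optimal among all sets for every $d$. See [10] for recent progress when $d=3$.

We will use the familiar fact that any $d$ integers have a non-empty subsum divisible by $d$. Indeed, two of their $d+1$ partial sums agree modulo $d$.

## 2. Proof of Theorem A

By the fact just recalled, $\mathbb Z_N\setminus d\mathbb Z_N$ is $d$-cube-free. Now let $A$ be $d$-cube-free, and suppose that its complement $B$ satisfies $|B|\le N/d$. We know that $0\in B$, and we must show that $B=d\mathbb Z_N$.

Let $I=\{1,\dots,d-1\}$. A layer that meets $I$ is a union of non-zero residue classes modulo $d$, so $I$ contains exactly a fraction $d/N$ of that layer. If $u$ is a uniformly random odd residue, then $ub$ is uniformly distributed on the layer of $b$. Since $0\in B$ contributes nothing,
$$\mathbb E\,|uB\cap I|\le(|B|-1)\,\frac dN<1.$$
So $I\subseteq uA$ for some odd $u$.

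Multiplication by $u$ is an automorphism, so $uA$ is $d$-cube-free. It therefore contains no $d$ consecutive residues $y,\dots,y+d-1$, since together with $I$ they form the cube generated by $1,\dots,1,y$. Thus cyclically successive elements of $uB$ are at distance at most $d$. There are at most $N/d$ such distances and they sum to $N$, so they all equal $d$. As $0\in uB$, we get $uB=d\mathbb Z_N$, and hence $B=d\mathbb Z_N$. $\qquad\blacksquare$

The upper bound used only cubes with generators $x,\dots,x,y$, so we have also proved the stronger form [7, Theorem 2.1]. Random dilation is a classical device for sum-free sets, going back to Erdős [3].

## 3. Proof of the Key Lemma

Call a subset of $\mathbb Z_{2m}$ *good* if it is non-empty and no two of its elements differ by $m$. A good set has at most $m$ elements. Translates and non-empty subsets of good sets are good, so every summand of a good sumset is good.

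We need the following inequality of Cauchy–Davenport type. It is an easy special case of Kneser's theorem [6], and we prove it directly by the standard Dyson transform.

**Lemma 1.** *If $X+Y$ is good, then $|X+Y|\ge|X|+|Y|-1$.*

*Proof.* We induct on $|Y|$, the case $|Y|=1$ being trivial. Let $y$ and $y+g$ be distinct elements of $Y$. Since $2m$ is a power of two, $m$ is a multiple of $g$ in $\mathbb Z_{2m}$. As $X$ is good, it is therefore not closed under adding $g$. Choose $x\in X$ with $x+g\notin X$, and translate $Y$ so that $y=x$.

Now $\varnothing\ne X\cap Y\subsetneq Y$ and $(X\cup Y)+(X\cap Y)\subseteq X+Y$. By induction,
$$|X+Y|\ge|X\cup Y|+|X\cap Y|-1=|X|+|Y|-1.\qquad\blacksquare$$

*Proof of the Key Lemma.* Remove minimal non-empty zero-sum subsequences $T_1,\dots,T_r$ one at a time, until the remainder $T_0$ has no non-empty zero-sum subsequence. The remainder may be empty. Let $P_i$ be the set of sums of initial segments of $T_i$, including the empty segment and the whole of $T_i$. Two initial segments have the same sum exactly when the terms between their ends sum to zero. Hence
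$$|P_0|=|T_0|+1,\qquad |P_i|=|T_i|\quad(1\le i\le r).$$

We claim that $P=P_0+P_1+\dots+P_r$ is good. Take $p=\sum p_i$ and $p'=\sum p_i'$ with $p_i,p_i'\in P_i$. Each $p_i-p_i'$ is plus or minus a subsum of $T_i$. After exchanging $p$ and $p'$ if necessary, the sign for $i=0$ is plus. For $i\ge1$ the sign does not matter: $T_i$ sums to zero, so the negative of a subsum is the complementary subsum. Thus $p-p'$ is a subsum of the original sequence, and so it is not $m=-m$. This proves the claim.

Applying Lemma 1 a total of $r$ times gives
$$m\ \ge\ |P|\ \ge\ \sum_{i=0}^r|P_i|-r\ =\ t+1-r.$$
Hence $r\ge t-m+1$. $\qquad\blacksquare$

The proof shows more than was claimed: *every* greedy removal of minimal zero-sum subsequences produces at least $t-m+1$ of them.

## 4. Proof of Theorem B

If $0\notin A$, let $\dim A$ be the largest $t$ such that $A$ contains a $t$-cube, with $\dim\varnothing=0$. This is finite, and $A$ is $d$-cube-free exactly when $\dim A<d$.

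**Lemma 2.** *If $0\notin A'$, then $\dim\,[k;A']=2^k-1+\dim A'$.*

*Proof.* Suppose that $b_1,\dots,b_r$ generate a cube in $A'$, where $r=0$ is allowed. Take $2^{k+1}b_1,\dots,2^{k+1}b_r$ together with $2^k-1$ ones. A subsum that uses a one is not divisible by $2^k$, and every other non-empty subsum lies in $2^{k+1}A'$. So these elements generate a cube in $[k;A']$, which proves the lower bound.

Conversely, suppose that $a_1,\dots,a_t$ generate a cube in $[k;A']$. This set misses $L_{k+1}$, so no subsum is congruent to $2^k$ modulo $2^{k+1}$. The Key Lemma gives $r\ge t-2^k+1$ disjoint non-empty subsequences with sums of the form $2^{k+1}b_1,\dots,2^{k+1}b_r$. By disjointness, every non-empty subsum of these $r$ elements lies in $[k;A']$, and hence in $2^{k+1}A'$. Thus $\dim A'\ge r\ge t-2^k+1$. $\qquad\blacksquare$

*Proof of Theorem B.* We induct on $n$. If $d\ge2^n$, which includes the case $n=0$, then $\mathbb Z_{2^n}\setminus\{0\}$ is $d$-cube-free and contains every $d$-cube-free set.

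So let $\ell=\lfloor\log_2d\rfloor<n$, and put $d'=d-2^\ell+1$. By Lemma 2 and induction, $C_{d,n}$ is a $d$-cube-free union of layers. Let $A$ be any such union, and let $L_{k+1}$ be the first layer it omits. Then $k\le\ell$, since otherwise $A$ contains the $d$-cube $\{1,\dots,d\}$.

If $k<\ell$, then $A$ omits $L_{k+1}\cup\{0\}$, which has more than $2^{n-\ell}$ elements. The set $C_{d,n}$ omits only multiples of $2^\ell$, so $|A|<|C_{d,n}|$.

If $k=\ell$, then $A=[\ell;A']$ for a union of layers $A'$, which is $d'$-cube-free by Lemma 2. By induction, $A'$ either equals $C_{d',n-\ell-1}$ or has fewer elements. Hence $A$ either equals $C_{d,n}$ or has fewer elements. $\qquad\blacksquare$

## 5. Proof of Theorem C

We express the number of Schur triples as the nullity of a matrix and reduce that matrix modulo $2$. The ingredients have precedents. Caldeira and Dias da Silva [1] used linear operators to prove inequalities of Pollard type. Károlyi [5] used complex roots of unity for sumsets in cyclic groups of prime power order. Powers of $s+t$ in a truncated polynomial ring appear in the work of Eliahou and Kervaire [2].

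**Lemma 3.** *Let $n\ge1$, let $B\subseteq\mathbb Z_N$ have size $b$, and let $q$ be a power of two with $b\le q\le2b$. Then*
$$\mathrm{ST}(B)\le b^2-(2b-q)(q-b)=q^2-3b(q-b).$$

*Proof.* Let $\zeta\in\mathbb C$ be a primitive $N$th root of unity, and put
$$f(U)=\prod_{x\in B}(U-\zeta^x),\qquad F(U,V)=\prod_{x\in B}(U-\zeta^xV).$$
The ring $\mathbb Z[\zeta][U,V]/(f(U),f(V))$ is free over $\mathbb Z[\zeta]$, with basis $U^iV^j$ for $0\le i,j<b$. Let $M$ be the matrix of multiplication by $F$ in this basis.

Over $\mathbb C$, evaluation at the $b^2$ points $(\zeta^z,\zeta^y)$ with $z,y\in B$ diagonalises $M$, by Lagrange interpolation. The eigenvalue $F(\zeta^z,\zeta^y)$ vanishes exactly when $z-y\in B$. Therefore
$$\operatorname{rank}M=b^2-\mathrm{ST}(B).$$

The minimal polynomial of $\zeta$ is $X^{N/2}+1$, so $\zeta\mapsto1$ defines a ring homomorphism $\mathbb Z[\zeta]\to\mathbb F_2$. Applying it to $M$ cannot increase the rank, since zero minors stay zero. Put $s=U-1$, $t=V-1$ and $w=s+t$. The reduced matrix represents multiplication by $w^b$ on the graded ring
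$$Q=\mathbb F_2[s,t]/(s^b,t^b).$$
Its image contains the $(2b-q)(q-b)$ elements
$$s^iw^j\qquad(0\le i<2b-q,\quad b\le j<q).\tag{1}$$
It remains to show that these are linearly independent.

Since $q$ is a power of two, in $\mathbb F_2[s,t]$ we have
$$w^q=s^q+t^q,\qquad w^{q-1}=\sum_{h=0}^{q-1}s^ht^{q-1-h}.$$
In particular, $w^q=0$ in $Q$. For $0\le i<2b-q$, the polynomial $s^iw^{q-1}$ contains the monomial $s^{i+q-b}t^{b-1}$, so it is non-zero in $Q$. These elements $s^iw^{q-1}$ are homogeneous of distinct degrees, so they are independent.

Given a non-trivial linear relation among the elements (1), let $j_0$ be the least value of $j$ that occurs. Multiplying by $w^{q-1-j_0}$ gives a non-trivial relation among the $s^iw^{q-1}$, a contradiction. $\qquad\blacksquare$

*Proof of Theorem C.* Suppose that $X$ and $Y$ partition an abelian group of order $h$. Any two entries of a Schur triple determine the third, so inclusion–exclusion gives $\mathrm{ST}(X)=h^2-3h|Y|+3|Y|^2-\mathrm{ST}(Y)$. Equivalently,
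$$\mathrm{ST}(X)+\mathrm{ST}(Y)=h^2-3|X||Y|.\tag{2}$$
Let $B=\mathbb Z_N\setminus A$. By (2) and Lemma 3,
$$\mathrm{ST}(A)\ge N^2-3b(N-b)-q^2+3b(q-b)=(N-q)(N+q-3b).$$

If $A$ is centred, then $B$ is comparable under inclusion with every subgroup of $\mathbb Z_N$. Let $H$ be the subgroup of order $q$. Since $q/2\le b\le q$, we have $2H\subseteq B\subseteq H$. The index of $2H$ in $H$ is at most two, so $H\setminus B$ has no Schur triples. Applying (2) inside $H$ gives $\mathrm{ST}(B)=q^2-3b(q-b)$, so equality holds above. $\qquad\blacksquare$

For $n\ge2$ and $|A|=N/2+1$, take $b=N/2-1$ and $q=N/2$. This gives $\mathrm{ST}(A)\ge3\cdot2^{n-1}$, which is [7, Theorem 1.8]. For $n=1$ the only such set is $\mathbb Z_2$, which has four Schur triples.
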